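\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{indentfirst}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{definition}{Definition}

\begin{document}

\title{A Short Proof of the Kaul-Reiniger Packing Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Kaul and Reiniger that settles the case of equality in Brandt's packing theorem: among $n$-vertex graphs $G$ and forests $F$ with $3\Delta(G)+\ell^*(F)\leq n$, only a perfect matching and a spanning star fail to pack. Here $\ell^*(F)=\sum_v\max\{\deg_F(v)-2,0\}$. After the usual Sauer-Spencer count, the proof needs one short lemma, a rotation of three vertices, and two exchanges of leaves.
\end{abstract}

\section{Introduction}

Two $n$-vertex graphs \emph{pack} if they can be drawn on the same $n$ vertices with no edge in common. The subject goes back to work of Catlin~\cite{C}, Bollob\'as and Eldridge~\cite{BE}, and Sauer and Spencer~\cite{SS}. We write $\Delta(G)$ and $\delta(G)$ for the largest and smallest degrees in $G$. The classical sufficient condition in terms of degrees is the following.

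\begin{theorem}[Sauer, Spencer~\cite{SS}]\label{thm:SS}
Any two $n$-vertex graphs $G$ and $H$ with $2\Delta(G)\Delta(H)<n$ pack.
\end{theorem}

The pairs that attain equality and do not pack were determined by Kaul and Kostochka~\cite{KK}. For a tree $T$, Brandt found a condition that uses the number $\ell(T)$ of its leaves in place of its maximum degree.

\begin{theorem}[Brandt~\cite{Brandt}]\label{thm:Brandt}
An $n$-vertex graph $G$ packs with every $n$-vertex tree $T$ that satisfies $3\Delta(G)+\ell(T)-2<n$.
\end{theorem}

For forests, the role of $\ell(T)-2$ is played by the following parameter.

\begin{definition}
For a forest $F$, let $\ell^*(F)=\sum_{v\in V(F)}\max\{\deg_F(v)-2,0\}$. The vertices that contribute to this sum, those of degree at least $3$, are the \emph{branch vertices} of $F$.
\end{definition}

Equivalently, $\ell^*(F)$ is the sum of $\ell(T)-2$ over the components $T$ of $F$ that have an edge. Cox, Ferrara, Martin, and Reiniger~\cite{CFMR} showed by the Sauer-Spencer method that $3\Delta(G)+\ell^*(F)<n$ guarantees a packing, and observed that a perfect matching and a spanning star make this sharp. Kaul and Reiniger proved that no other pair does so.

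\begin{theorem}[Kaul, Reiniger~\cite{KR}]\label{thm:main}
Suppose that an $n$-vertex graph $G$ and an $n$-vertex forest $F$ satisfy
\[ 3\Delta(G)+\ell^*(F)\leq n \]
and do not pack. Then $n$ is even, $G=\frac n2K_2$, and $F=K_{1,n-1}$.
\end{theorem}

Their starting point is a degree sequence condition that implies both Theorem~\ref{thm:SS} and Theorem~\ref{thm:Brandt}. Let $d_i^{(G)}$ be the $i$th largest degree in $G$.

\begin{theorem}[Kaul, Reiniger~\cite{KR}]\label{thm:deg}
An $n$-vertex graph $G$ packs with every $c$-degenerate $n$-vertex graph $H$ that satisfies
\[ \sum_{i=1}^{\Delta(G)}d_i^{(H)}+\sum_{j=1}^{c}d_j^{(G)}<n. \]
\end{theorem}

Theorem~\ref{thm:deg} takes only a short count. Almost all the work in~\cite{KR} goes into Theorem~\ref{thm:main}, and it is this proof that we simplify. Kaul and Reiniger analyze a partition of $V(G)$ into seven parts to show that $G$ has a clique component. They place an independent set of $F$ on that component, and pack what remains by Dirac's theorem in one case and by Theorem~\ref{thm:deg} in the other. The case $\Delta(G)=1$ is treated separately.

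Our proof needs none of these steps and relies on no outside result. Its idea is to let $G$ and $F$ share several edges, as long as these all join one vertex $x$ to leaves of $F$. A Sauer-Spencer swap that removes one such edge moves no other $G$-neighbor of $x$. This restricts where those neighbors can lie in $F$ (Lemma~\ref{lem:centered}), and an explicit rearrangement of five vertices violates the restriction.

The swapping argument is that of~\cite{SS}, in the form used in~\cite{KK,CFMR,KR}. The proof of Theorem~\ref{thm:deg} and the count in Lemma~\ref{lem:stuck} are those of~\cite{KR}, and we give both in full. Cyclic switches of more than two vertices are also a known tool in graph packing; see~\cite{KKY}. The new parts are Lemma~\ref{lem:centered} and the argument that follows it.

\section{Proofs}

The graph $G$ stays fixed on its vertex set $V$, and $N_G[x]=N_G(x)\cup\{x\}$. A \emph{placement} of $H$ is a copy of $H$ on $V$, which we also denote by $H$. Its \emph{conflicts} are the edges it shares with $G$. The \emph{$uw$-swap} of a placement is its image under the transposition of $u$ and $w$.

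Let $ux$ be a conflict, and consider the sets
\begin{equation}\label{eq:sets}
N_G(r)\quad(r\in N_H(u)),\qquad\qquad N_H(s)\quad(s\in N_G(u)).
\end{equation}
Two of them, $N_G(x)$ and $N_H(x)$, contain $u$. We have the following standard fact.
\begin{itemize}
\item[$(*)$] \emph{If $w\neq x$ lies in none of the sets~\eqref{eq:sets}, then the $uw$-swap removes the conflict $ux$ and creates no new conflict.}
\end{itemize}
Indeed, after the swap, an edge with exactly one end in $\{u,w\}$ is either $wr$ with $r\in N_H(u)$ or $us$ with $s\in N_H(w)$. By the choice of $w$, no such edge is in $G$. All other edges are unchanged.

If $H$ is edge-minimal subject to not packing with $G$, then each edge $e$ of $H$ is the only conflict of some placement, since $H-e$ packs with $G$.

\begin{proof}[Proof of Theorem~\ref{thm:deg}]
Deleting edges of $H$ preserves the hypotheses, so let $H$ be an edge-minimal counterexample. It has an edge $ux$ with $\deg_H(u)\leq c$. Place $H$ so that this edge is the only conflict. By $(*)$, the sets~\eqref{eq:sets} cover $V\setminus\{x\}$, and they cover $u$ twice. Their sizes therefore add up to at least $n$. But this total is at most $\sum_{j=1}^{c}d_j^{(G)}+\sum_{i=1}^{\Delta(G)}d_i^{(H)}<n$.
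\end{proof}

We turn to Theorem~\ref{thm:main}. From now on, $F$ is a forest that does not pack with $G$, and $3\Delta+\ell^*(F)\leq n$, where $\Delta=\Delta(G)$. Thus every placement of $F$ has a conflict, and $\Delta\geq1$. The words leaf and branch vertex always refer to the placement under discussion.

Let $ux$ be a conflict in which $u$ is a leaf. Call $u$ \emph{stuck} if the sets
\begin{equation}\label{eq:leaf}
N_G[x]\setminus\{u\},\qquad\qquad N_F(s)\quad(s\in N_G(u))
\end{equation}
cover $V$. Since $N_F(x)$ is one of these sets and contains $u$, any uncovered vertex $w$ lies outside $N_G[x]$, and $(*)$ applies to it. In particular, if $ux$ is the only conflict, then $u$ is stuck.

\begin{lemma}\label{lem:stuck}
If $u$ is stuck, then the sets~\eqref{eq:leaf} are pairwise disjoint, and $N_G(u)$ contains every branch vertex and no leaf.
\end{lemma}

\begin{proof}
Adding the sizes of the sets gives
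\begin{align*}
n\leq \deg_G(x)+\sum_{s\in N_G(u)}\deg_F(s)
 &\leq 3\Delta+\sum_{s\in N_G(u)}\big(\deg_F(s)-2\big)\\
 &\leq 3\Delta+\ell^*(F)\leq n.
\end{align*}
Equality in the first inequality gives the disjointness, and equality in the third gives the assertion about $N_G(u)$.
\end{proof}

Say that a placement is \emph{centered at $x$} if each of its conflicts joins $x$ to a leaf.

\begin{lemma}\label{lem:centered}
If a placement $F$ is centered at $x$ and $y\neq x$ is a branch vertex, then $N_G[x]\cap N_F(y)=\varnothing$.
\end{lemma}

\begin{proof}
Take a counterexample with the fewest conflicts. Let $p\in N_G[x]\cap N_F(y)$, and let $ux$ be a conflict with $u$ a leaf. Then $p\neq u$, as $N_F(u)=\{x\}$. If $u$ were stuck, Lemma~\ref{lem:stuck} would give $y\in N_G(u)$, and $p$ would lie in two of the disjoint sets~\eqref{eq:leaf}. So by $(*)$ there is a vertex $w\notin N_G[x]$ for which the $uw$-swap removes $ux$ and creates no conflict.

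This swap fixes every vertex of $N_G[x]\setminus\{u\}$, including $x$, $p$, and the leaves in the remaining conflicts. Hence the new placement is centered at $x$, and in it $p$ is still adjacent to a branch vertex other than $x$, namely the image of $y$. This is a counterexample with fewer conflicts.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Deleting edges does not increase $\ell^*$, and no $n$-vertex forest properly contains $K_{1,n-1}$. We may therefore assume that $F$ is edge-minimal subject to not packing with $G$. No component of $F$ is a single edge: if that edge were made the only conflict, a stuck leaf would have a leaf as a $G$-neighbor, contrary to Lemma~\ref{lem:stuck}. So $F$ has a vertex of degree at least $2$.

Suppose that it has just one, so that $F$ consists of a star $K_{1,k}$ and possibly isolated vertices. This star does not fit in the complement of $G$, so $k\geq n-\delta(G)$ and
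\[ n\geq 3\Delta+k-2\geq n+2(\Delta-1)+(\Delta-\delta(G)). \]
Thus $\Delta=\delta(G)=1$ and $k=n-1$, as the theorem asserts.

Otherwise we derive a contradiction. Call a vertex of $F$ \emph{outer} if it has degree at least $2$ and at most one of its neighbors is not a leaf. The vertices of degree at least $2$ induce a forest of order at least $2$, so there are at least two outer vertices.

Let $x$ be any outer vertex. Write $N_F(x)$ as a disjoint union $\{u\}\cup\{z\}\cup L$, where $u$ and all vertices of $L$ are leaves, and place $F$ so that $ux$ is the only conflict. Let $F'$ be the image of this placement under the rotation $u\mapsto x\mapsto z\mapsto u$; see Figure~\ref{fig}.

\begin{figure}[ht]
\centering
\newcommand{\forestshape}[5]{%
 \node[vertex,label=above:$#1$] (A) at (0,0) {};
 \node[vertex,label=above:$#2$] (B) at (1,0) {};
 \node[vertex,label=above:$#3$] (C) at (-0.7,0.8) {};
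 \node[vertex,label=below:$#4$] (D) at (-0.7,-0.8) {};
 \node[vertex,label=above:$y$] (Y) at (2.3,0) {};
 \node[vertex,label=below:$#5$] (P) at (3,-0.8) {};
 \node[vertex] (Q) at (3,0.8) {};
 \draw (C)--(A)--(D) (A)--(B) (P)--(Y)--(Q);
 \node at (1.68,0) {$\cdots$};}
\begin{tikzpicture}[scale=0.82,thick,
 vertex/.style={circle,draw,fill,inner sep=0pt,minimum size=4pt}]
\begin{scope}
 \forestshape{x}{z}{u}{t}{v}
 \draw[dashed] (C) to[bend right=40] (A);
 \draw[dashed] (D) to[bend right=25] (B);
\end{scope}
\begin{scope}[shift={(5.2,0)}]
 \forestshape{z}{u}{x}{t}{v}
 \draw[dashed] (C) to[bend left=30] (B);
 \draw[dashed] (D) to[bend right=40] (A);
\end{scope}
\begin{scope}[shift={(10.4,0)}]
 \forestshape{z}{u}{x}{v}{t}
 \draw[dashed] (C) to[bend left=30] (B);
 \draw[dashed] (A) to[bend right=20] (P);
\end{scope}
\end{tikzpicture}
\caption{From left to right: $F$, its rotation $F'$, and the $tv$-swap of $F'$. The dashed edges $ux$ and $zt$ belong to $G$.}
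\label{fig}
\end{figure}

\smallskip
\noindent\textbf{Claim}: Every conflict of $F'$ has the form $zt$ with $t\in L$.

The edges of $F'$ that meet $\{u,x,z\}$ are $zx$, the edges $zt$ with $t\in L$, and the edges $us$ with $s\in N_F[z]\setminus\{x\}$. The edge $zx$ and the edges that avoid $\{u,x,z\}$ belong to $F-ux$, so they are not conflicts. For the edges $us$, we use that $u$ is stuck in $F$, so that the sets~\eqref{eq:leaf} are disjoint. If $z\in N_G(u)$, then $x$ lies in both $N_F(z)$ and $N_G[x]\setminus\{u\}$. If some $s\in N_F(z)\setminus\{x\}$ is in $N_G(u)$, then $z$ lies in both $N_F(s)$ and $N_F(x)$. Neither is possible, and the Claim follows.
\smallskip

So $F'$ is centered at $z$, and since it has a conflict, we can fix $t\in L$ with $zt\in E(G)$. In particular, $x$ has three neighbors $u,z,t$ in $F$. As $x$ was arbitrary, every outer vertex is a branch vertex.

Now let $y\neq x$ be another outer vertex of $F$, and let $v$ be a leaf adjacent to $y$. We apply Lemma~\ref{lem:centered} three times.
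\begin{enumerate}
\item The placement $F$ is centered at $x$, and $y$ is a branch vertex. Hence $xv\notin E(G)$ and $x\notin N_F(y)$. The latter shows that $u,x,z,t,y,v$ are distinct.
\item The $uv$-swap of $F$ replaces $xu,yv$ by $xv,yu$. Since $xv\notin E(G)$, it is centered at $y$. In it, $t$ is adjacent to the branch vertex $x$. Hence $yt\notin E(G)$.
\item The $tv$-swap of $F'$ replaces $zt,yv$ by $zv,yt$. Since $yt\notin E(G)$, it is centered at $z$. In it, $t$ is adjacent to the branch vertex $y$. Hence $zt\notin E(G)$.
\end{enumerate}
This contradicts the choice of $t$.
\end{proof}

\end{document}
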